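# Optimal Tolls Need Not Exist in Symmetric Network Congestion Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a symmetric network congestion game, identical players each choose a path between a common source and sink. We ask whether constant edge tolls can always make *every* pure Nash equilibrium socially optimal. This question goes back to Caragiannis, Kaklamanis and Kanellopoulos (2006), and Fotakis and Spirakis answered it positively for series-parallel networks.

We show that the answer for general networks is negative, even for strictly increasing affine latencies and even if negative tolls are allowed. Moreover, tolls give no approximation guarantee independent of the latencies: on one fixed acyclic network with 100 players, the price of anarchy under the best tolls grows exponentially with the degree of polynomial latencies.

The proof uses min-cost flow duality to show that a toll which makes a steep edge cheap to enter also makes it expensive to leave. We construct a network in which either barrier suffices to lock the players into a suboptimal profile.

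## 1 Introduction

Selfish route choice generally fails to minimize total travel time, and tolls are the standard remedy. For infinitesimal users, marginal cost tolls remove the inefficiency under the usual convexity assumptions [3]. With strictly increasing latencies, the equilibrium flow is then unique, so it is enough to turn the optimum into *an* equilibrium.

With finitely many unsplittable players, uniqueness is lost. Tolls that stabilize the optimum may leave other, worse equilibria in place. Tolls are therefore called *optimal* (or *strongly optimal*) if all pure Nash equilibria of the tolled game minimize total latency.

Symmetric network games are the natural candidates for the existence of such tolls. An optimum can always be made an equilibrium [11], and the potential can be minimized by a single min-cost flow computation [8].

### 1.1 Related Work

Caragiannis, Kaklamanis and Kanellopoulos [5] initiated the study of tolls for atomic congestion games with linear latencies. They showed that optimal tolls exist for symmetric games on parallel links and can fail to exist for asymmetric games. They left symmetric network games open.

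The closest work to ours is that of Fotakis and Spirakis [11]. Their *cost-balancing tolls* make an acyclic optimum an equilibrium in every symmetric network game. They proved that these tolls are optimal on series-parallel networks with strictly increasing latencies.

Fotakis, Karakostas and Kolliopoulos [10] showed that optimal tolls can fail to exist when players differ in their sensitivity to money. They again posed the case of identical players in a general single-commodity network as an open problem. To our knowledge, it has remained open.

Another line of work bounds the inefficiency that remains under load-dependent tolls, see Bilò and Vinci [4] and Paccagnan and Gairing [12]. The hardness results of [12] rest on the difficulty of minimizing social cost. For the games and latencies considered here, that is a convex min-cost flow problem.

Two ingredients of our proof have clear precedents. Duality is the standard tool for finding tolls in nonatomic games, see Fleischer, Jain and Mahdian [9]. Large latencies have been used to confine the players of a symmetric network to intended paths, for example by Ackermann, Röglin and Vöcking [1]. That construction fixes the players' costs in advance, whereas ours must survive tolls chosen afterwards.

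### 1.2 Our Results

All our lower bounds use one acyclic network $G^*$ with 62 nodes and 128 edges, and 100 players. Tolls may be arbitrary real numbers and may depend on the whole instance.

> **Theorem 4.2 (Nonexistence).** There are strictly increasing affine latencies on $G^*$ for which no optimal tolls exist. The same holds for latencies $\alpha_e\ell+\beta_e$ built from any prescribed strictly increasing convex function $\ell$.

This settles the question of [5, 10]. Our second result rules out approximate versions for general latencies.

> **Theorem 4.3 (Unbounded inefficiency).** For monomial latencies of degree at most $D$ on $G^*$, the worst-case price of anarchy under the best tolls is $2^{\Theta(D)}$.

On series-parallel networks, the corresponding value is $1$ for every degree [11].

### 1.3 Technical Contributions

In **Section 3**, we first reduce the analysis of all toll vectors to a combinatorial problem. If tolls enforce a flow $u$, then $u$ minimizes the tolled potential. Duality then writes the excess potential as a sum of nonnegative edge terms. On each edge, the penalties for adding one player and for removing one player sum to a latency increment that tolls cannot change.

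We then construct a two-terminal network, called a *lane*, in which every path uses one of two *anchor* edges. If both anchors are expensive to enter, the lane admits no newcomer. Otherwise, some anchor is expensive to leave. We use it to hold players on routes that fill a cut of other steep edges, and again the lane admits no newcomer.

In **Section 4**, we connect four lanes. Since each can be closed to newcomers whatever the tolls are, a wrong assignment of players to lanes survives in equilibrium.

### 1.4 Paper Organization

Section 2 introduces the model and discusses a simpler toll regime and a small example. Section 3 contains the structural lemmas, and Section 4 proves the main results.

## 2 Model

### 2.1 Symmetric Network Congestion Games

We are given a directed graph $G=(V,E)$, a source $s$, a sink $t$ and $n$ players. Each edge $e$ has a tail $e^-$, a head $e^+$ and a nondecreasing latency function $\ell_e:\mathbb N_0\to\mathbb R_{\ge0}$.

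A *profile* assigns a simple $s$–$t$ path to each player. Its *flow* $f$ records the number $f_e$ of players on each edge. If $G$ is acyclic, the flows of profiles are exactly the nonnegative integral $s$–$t$ flows of value $n$. The *social cost* is
$$C(f)=\sum_{e\in E}f_e\,\ell_e(f_e).$$

### 2.2 Tolled Equilibria and Unique Implementability

Under tolls $\tau\in\mathbb R^E$, a player on path $P$ pays $\sum_{e\in P}(\ell_e(f_e)+\tau_e)$. A profile is a *$\tau$-equilibrium* if no player can strictly lower her cost by changing her path. Tolls are transfers and do not count towards the social cost.

When one player changes her path, her cost changes by exactly the change in Rosenthal's potential [13],
$$\Phi_\tau(f)=\sum_{e\in E}\sum_{k=1}^{f_e}\bigl(\ell_e(k)+\tau_e\bigr).$$
In particular, every profile minimizing $\Phi_\tau$ is a $\tau$-equilibrium.

**Definition 2.1.** A flow $u$ is *uniquely implementable* if there are tolls $\tau$ such that every $\tau$-equilibrium has flow $u$. The *price of anarchy* $\mathrm{PoA}(\tau)$ is the largest social cost of a $\tau$-equilibrium divided by the minimum social cost. Tolls are *optimal* if $\mathrm{PoA}(\tau)=1$.

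The problem is easy if tolls may depend on the load. The following observation may well be folklore, and we prove it in Appendix A.

**Proposition 2.2.** *Let $u$ be a flow with acyclic support. There are surcharges $M_e\ge0$ with the following property: if each user of $e$ pays $M_e$ when $f_e>u_e$ and nothing otherwise, then an equilibrium exists and every equilibrium has flow $u$.*

For constant tolls, it is not enough to show that cost-balancing tolls fail, because other tolls may remove the bad equilibria.

**Example 2.3.** Take four players and, for $i,j\in\{1,2\}$, edges $(s,x_i)$ and $(y_j,t)$ with latency $10k$ and edges $(x_i,y_j)$ with latency $k$. The optimum puts one player on each of the four paths. All paths then have the same latency, so zero tolls are cost-balancing.

Now put two players on $(x_1,y_1)$ and two on $(x_2,y_2)$. Each pays $42$ and would pay at least $51$ after deviating, so this is a suboptimal equilibrium.

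A toll of $10$ on $(y_1,t)$ destroys this equilibrium: a player using $y_1$ now pays $52$ and can switch to $y_2$ for $51$. The optimum remains an equilibrium under this toll.

We will replace the four outer edges of this example by subnetworks whose barriers no toll can remove.

## 3 Structural Results on Tolls and Lanes

### 3.1 A Dual Description of Tolls

The first lemma is min-cost flow duality applied to the potential.

**Lemma 3.1.** *Let $G$ be acyclic, and let $u$ minimize $\Phi_\tau$ with $1\le u_e\le n-1$ for all $e$. Then there are functions $\varphi_e:\mathbb N_0\to\mathbb R_{\ge0}$ such that every flow $f$ satisfies*
$$\Psi(f):=\Phi_\tau(f)-\Phi_\tau(u)=\sum_{e\in E}\varphi_e(f_e).$$
*Moreover, for every edge $e$:*

a) *$\varphi_e(u_e)=0$, and $\varphi_e$ is nonincreasing below $u_e$ and nondecreasing above $u_e$.*

b) *$\varphi_e(u_e+1)+\varphi_e(u_e-1)=\ell_e(u_e+1)-\ell_e(u_e)$.*

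c) *$\varphi_e(u_e+2)\ge\ell_e(u_e+2)-\ell_e(u_e+1)$.*

d) *$\varphi_e(k)\le n\,(\ell_e(n)-\ell_e(1))$ for $0\le k\le n$.*

*Proof.* For each edge $e$, introduce a forward arc of weight $\ell_e(u_e+1)+\tau_e$ and a backward arc of weight $-\ell_e(u_e)-\tau_e$.

Suppose this digraph has a simple cycle of negative weight. The cycle does not consist of the two arcs of one edge, since $\ell_e$ is nondecreasing. Sending one unit around it gives a nonnegative integral flow of value $n$ with smaller potential. As $G$ is acyclic, this is the flow of a profile, contradicting the choice of $u$.

Hence there are feasible node potentials $\pi$. Equivalently,
$$\lambda_e:=\pi(e^+)-\pi(e^-)-\tau_e\in[\ell_e(u_e),\,\ell_e(u_e+1)]\qquad\text{for all }e.$$
Define
$$\varphi_e(k)=\begin{cases}\sum_{j=u_e+1}^{k}(\ell_e(j)-\lambda_e),&k\ge u_e,\\[3pt] \sum_{j=k+1}^{u_e}(\lambda_e-\ell_e(j)),&k<u_e.\end{cases}$$
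Then
$$\Phi_\tau(f)-\Phi_\tau(u)=\sum_e\varphi_e(f_e)+\sum_e\bigl(\pi(e^+)-\pi(e^-)\bigr)(f_e-u_e).$$
The last sum vanishes because $f-u$ is a circulation.

All summands in the definition of $\varphi_e$ are nonnegative, which gives a). Part b) is immediate. Part c) follows from $\varphi_e(u_e+2)\ge\ell_e(u_e+2)-\lambda_e$. For d), there are at most $n$ summands, and each is at most $\ell_e(n)-\ell_e(1)$. ∎

### 3.2 Lanes

We first define a graph $H$, called a *half*. It has an entry $\sigma$, inner nodes $a,p,m,r,q,b$, and two exits $v,v'$. Its edges are seven *gates*, one *anchor* and seven *links*. The table lists them with their target loads $u$.

| Gate or anchor | $u$ | Link | $u$ |
|---|---:|---|---:|
| $g_1=(\sigma,a)$ | 5 | $(\sigma,b)$ | 3 |
| $g_2=(\sigma,p)$ | 36 | $(a,v)$ | 4 |
| $g_3=(\sigma,m)$ | 6 | $(a,p)$ | 1 |
| $g_4=(m,v)$ | 6 | $(p,m)$ | 1 |
| $g_5=(q,v)$ | 6 | $(m,q)$ | 1 |
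| $g_6=(b,v)$ | 4 | $(r,q)$ | 6 |
| $g_7=(r,v')$ | 30 | $(q,b)$ | 1 |
| anchor $w=(p,r)$ | 36 | | |

Flow is conserved at all inner nodes. Of the 50 units leaving $\sigma$, 20 arrive at $v$ and 30 at $v'$.

**Definition 3.2.** Introduce a new node $\bar z$ for each node $z\notin\{v,v'\}$ of $H$, and set $\bar v:=v'$ and $\overline{v'}:=v$. The *mirrored half* $\bar H$ contains, for each edge $(y,z)$ of $H$, an edge $(\bar z,\bar y)$ of the same type and target load. A *lane* consists of $H$, $\bar H$ and one further link $(v',v)$ with target load 10. Gates and anchors are called *steep* edges.

A lane has 16 nodes, 16 steep edges and 15 links. It is acyclic, with topological order
$$\sigma,\ a,\ p,\ m,\ r,\ q,\ b,\ v',\ v,\ \bar b,\ \bar q,\ \bar r,\ \bar m,\ \bar p,\ \bar a,\ \bar\sigma.$$
Both $v$ and $v'$ have inflow and outflow 30, so $u$ is a $\sigma$–$\bar\sigma$ flow of value 50.

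Reversing all edges and exchanging each node with its barred counterpart preserves the lane and $u$, and swaps the two halves. Every statement about $H$ in this section therefore has a mirror image for $\bar H$.

**Lemma 3.3.** *Every $\sigma$–$\bar\sigma$ path contains one of the anchors $w=(p,r)$ and $\bar w=(\bar r,\bar p)$.*

*Proof.* The only edge entering $v'$ is $(r,v')$, and the only edge entering $r$ is $w$. So a path through $v'$ contains $w$. A path avoiding $v'$ passes through $v$. The only edge leaving $v$ is $(v,\bar r)$, and the only edge leaving $\bar r$ is $\bar w$. ∎

### 3.3 Rigid Routes

A *route* is a path in $H$ from $\sigma$ to an exit. Every path through the lane begins with a route. There are exactly 17 routes:

- The route $\sigma,a,v$, whose only gate is $g_1$, and the route $\sigma,b,v$, whose only gate is $g_6$.
- Nine routes through $m$, one with gates $g_i,g_j$ for each $(i,j)\in\{1,2,3\}\times\{4,5,6\}$.
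- Six routes through $w$, one with gates $g_i,g_j$ for each $(i,j)\in\{1,2\}\times\{5,6,7\}$.

In particular, every route contains a gate. We call a route *rigid* if it avoids $m$, or if it passes through $m$ and has gate pair $(2,4)$, $(3,4)$ or $(3,5)$.

The next lemma says that a player on a rigid route can change it only by entering a new gate or leaving the anchor.

**Lemma 3.4.** *Let $R$ be a rigid route. Let $R'$ be a route all of whose gates lie on $R$, and which contains $w$ if $R$ does. Then $R'=R$.*

*Proof.* If $R$ has one gate, it is the only route with exactly that gate. If $R$ contains $w$, then so does $R'$, and a route through $w$ is determined by its two gates.

Otherwise, the gate pair of $R$ is $(2,4)$, $(3,4)$ or $(3,5)$. These pairs contain neither $1$ nor $6$, and none of them lies in $\{1,2\}\times\{5,6,7\}$. Thus $R'$ passes through $m$ and has the same gate pair as $R$. ∎

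Rigid routes are nevertheless flexible enough to add one unit to any set of gates, without changing the number of players or the load on any other steep edge.

**Lemma 3.5.** *For every $\varepsilon\in\{0,1\}^7$, there are 50 paths from $\sigma$ to $\bar\sigma$, each beginning with a rigid route, that put load $u_{g_i}+\varepsilon_i$ on each gate $g_i$ of $H$ and load $u_e$ on every other steep edge $e$ of the lane.*

*Proof.* Let $S=\varepsilon_1+\dots+\varepsilon_7$. Give the steep edges the required loads, keep the loads $u$ on all of $\bar H$, and load the remaining links as follows.

| Link | Load |
|---|---|
| $(\sigma,b)$ | $3-\varepsilon_1-\varepsilon_2-\varepsilon_3$ |
| $(a,v)$ | $4-\varepsilon_4-\varepsilon_5-\varepsilon_6-\varepsilon_7$ |
| $(a,p)$ | $1+S-\varepsilon_2-\varepsilon_3$ |
| $(p,m)$ | $1+S-\varepsilon_3$ |
| $(m,q)$ | $1+S-\varepsilon_4$ |
| $(r,q)$ | $6-\varepsilon_7$ |
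| $(q,b)$ | $1+\varepsilon_1+\varepsilon_2+\varepsilon_3+\varepsilon_6$ |
| $(v',v)$ | $10+\varepsilon_7$ |

All loads are nonnegative, and 50 units leave $\sigma$. Inflow and outflow agree at each of the following nodes, with the common value shown.

| $a$ | $p$ | $m$ | $r$ | $q$ | $b$ | $v'$ | $v$ |
|---|---|---|---|---|---|---|---|
| $5+\varepsilon_1$ | $37+S-\varepsilon_3$ | $7+S$ | $36$ | $7+S-\varepsilon_4-\varepsilon_7$ | $4+\varepsilon_6$ | $30+\varepsilon_7$ | $30$ |

We therefore have an integral flow of value 50. To decompose its restriction to $H$, first take the following routes through $m$:

- $1+S-\varepsilon_3$ copies of the route with pair $(2,4)$,
- $1+S-\varepsilon_4$ copies of the route with pair $(3,5)$,
- $5-S+\varepsilon_3+\varepsilon_4\ge0$ copies of the route with pair $(3,4)$.

These routes use exactly the flow on the four edges incident with $m$. The only other edges they use are $g_2$ and $g_5$. They put at most $7$ units on $g_2$, and $1+S-\varepsilon_4\le6+\varepsilon_5$ units on $g_5$.

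The remainder is thus a nonnegative integral flow in $H$ that avoids $m$. It decomposes into routes avoiding $m$, all of which are rigid. Finally, extend the 50 routes to $\bar\sigma$ by decomposing the flow on $(v',v)$ and $\bar H$. ∎

## 4 Unique Implementability

The network $G^*$ has nodes $s,t,x_1,x_2,y_1,y_2$, joined by four internally disjoint lanes and four links. There is a lane from $s$ to each $x_i$ and a lane from each $y_j$ to $t$. For all $i,j\in\{1,2\}$, there is a link $(x_i,y_j)$ with target load 25.

The network is acyclic and has 64 steep edges and 64 links. The target loads form a flow $u$ for $n=100$ players, with $1\le u_e\le36$ on all edges and $u_e\le25$ on all links.

### 4.1 A Flow That No Tolls Enforce

**Theorem 4.1.** *Consider nondecreasing latencies on $G^*$, and let*
$$\Lambda:=100\sum_{e\text{ link}}\bigl(\ell_e(100)-\ell_e(1)\bigr).$$
*Suppose that every steep edge $e$ satisfies*
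$$\min\bigl\{\ell_e(u_e+1)-\ell_e(u_e),\ \ell_e(u_e+2)-\ell_e(u_e+1)\bigr\}>2^{65}\Lambda.\tag{1}$$
*Then for every $\tau\in\mathbb R^E$ there is a $\tau$-equilibrium whose flow differs from $u$.*

We first outline the argument. We choose a potential budget large enough to put one extra player on every steep edge where this is individually affordable. Within this budget, the steep edges behave as if they had hard capacities. We then construct a profile in which each lane is blocked by edges at capacity and the middle links are wrongly loaded. Finally, we let the players improve inside their lanes and show that the blocking persists.

*Proof.* Fix $\tau$. If $u$ does not minimize $\Phi_\tau$, then any minimizing profile is the required equilibrium. We may therefore assume that $u$ is a minimizer, and take $\varphi_e$ and $\Psi$ from Lemma 3.1.

Start with $F=\emptyset$ and $B=\Lambda$. While some steep edge $e\notin F$ satisfies $\varphi_e(u_e+1)\le B$, add $e$ to $F$ and increase $B$ by $\varphi_e(u_e+1)$. There are at most 64 steps, and each at most doubles $B$. At termination,
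$$B=\Lambda+\sum_{e\in F}\varphi_e(u_e+1)\le2^{64}\Lambda.$$
For a steep edge $e$, define its *capacity* as $c_e=u_e+1$ if $e\in F$, and $c_e=u_e$ otherwise. Call a profile with flow $f$ *cheap* if $\Psi(f)\le B$.

**Claim 1.**

a) *A profile with $f_e\in\{u_e,c_e\}$ on all steep edges is cheap.*

b) *A cheap profile satisfies $f_e\le c_e$ on all steep edges, and $f_e\ge u_e$ for all $e\in F$.*

*Proof of Claim 1.* For a), the links contribute at most $\Lambda$ to $\Psi$ by Lemma 3.1d). The steep edges contribute at most $\sum_{e\in F}\varphi_e(u_e+1)$.

For b), all terms of $\Psi$ are nonnegative, so $\varphi_e(f_e)\le B$ for each $e$. For a steep edge $e\notin F$, the termination rule gives $\varphi_e(u_e+1)>B$. For $e\in F$, Lemma 3.1b), c) and (1) give
$$\varphi_e(u_e+2)>2^{65}\Lambda\ge B\qquad\text{and}\qquad\varphi_e(u_e-1)>2^{65}\Lambda-B\ge B.$$
The bounds on $f_e$ now follow from Lemma 3.1a). ◇

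Call a lane *plain* if neither of its anchors lies in $F$, and *anchored* otherwise. In each anchored lane, select one half whose anchor lies in $F$. Choose 50 paths in each lane as follows.

- In a plain lane, take any path decomposition of $u$.
- In an anchored lane, apply Lemma 3.5 or its mirror image to the selected half, with $\varepsilon_i=1$ exactly for its gates in $F$. The routes in this half are rigid, its gates are at capacity, and all other steep edges of the lane have their target loads.

Join the paths of the lane ending at $x_1$ to those of the lane starting at $y_1$ through the link $(x_1,y_1)$. Join the other two lanes through $(x_2,y_2)$. This gives a profile of 100 players, which is cheap by Claim 1a).

As long as some player can strictly lower her cost by changing her path inside a single lane, let her do so. Each move strictly decreases $\Psi$. The process therefore ends in a profile $P^*$, and all profiles along the way are cheap.

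**Claim 2.** *Throughout the process, every plain lane carries the flow $u$, and no player changes her route in a selected half.*

*Proof of Claim 2.* We use induction over the moves. If a plain lane carries $u$, all its terms in $\Psi$ are zero. A move inside it cannot decrease $\Psi$, so no such move occurs.

Consider a move inside an anchored lane. Before the move, the gates of the selected half are at capacity. Its anchor lies in $F$ and has its target load. The profile after the move is cheap, so by Claim 1b) the moving player enters no new gate of this half and does not leave its anchor. Her route is rigid, so Lemma 3.4 or its mirror image shows that it is unchanged. ◇

**Claim 3.** *The profile $P^*$ is a $\tau$-equilibrium.*

*Proof of Claim 3.* Suppose first that a player deviates but keeps both of her lanes. Then she also keeps her middle link. Her cost change is the sum of the changes caused by two single-lane moves. Both are nonnegative because the process has ended.

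Suppose now that she enters a lane she did not use before. We claim that her new path contains a steep edge of this lane that is already at capacity. If the lane is plain, her path contains an anchor $e$ by Lemma 3.3, and Claim 2 gives this anchor load $u_e=c_e$. If the lane is anchored, her path contains a gate of the selected half, which is at capacity by Claim 2.

In both cases, the deviation exceeds a capacity. By Claim 1b), the resulting profile is not cheap. Since $P^*$ is cheap, the deviation strictly increases the potential, and hence her cost. ◇

In $P^*$, the four middle links have loads $50,0,0,50$, whereas $u$ puts 25 on each. This proves the theorem. ∎

### 4.2 Nonexistence of Optimal Tolls

Condition (1) involves only latency increments. We can therefore use additive constants to make $u$ the unique optimum.

**Theorem 4.2.** *Let $\ell:\mathbb N_0\to\mathbb R_{\ge0}$ be strictly increasing and convex. There are $\alpha_e>0$ and $\beta_e\ge0$ such that the game on $G^*$ with 100 players and latencies $\ell_e=\alpha_e\ell+\beta_e$ has no optimal tolls. In particular, this holds for affine latencies.*

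*Proof.* Set $\alpha_e=1$ on the links, which fixes $\Lambda$. On the steep edges, choose $\alpha_e$ large enough for (1) to hold.

The function $h(k)=k\ell(k)$ is strictly convex on $\mathbb N_0$, since for $k\ge1$,
$$h(k+1)-2h(k)+h(k-1)=k\bigl(\ell(k+1)-2\ell(k)+\ell(k-1)\bigr)+\ell(k+1)-\ell(k-1)>0.$$
With $\mu_e:=\alpha_e\bigl(h(u_e+1)-h(u_e-1)\bigr)/2>0$, we therefore have
$$\alpha_e\bigl(h(k)-h(u_e)\bigr)-\mu_e(k-u_e)>0\qquad\text{for all }k\ne u_e.\tag{2}$$

Number the nodes of $G^*$ by integers $\iota$ in topological order. Let $M=\max_e\mu_e$ and set
$$\beta_e:=M\bigl(\iota(e^+)-\iota(e^-)\bigr)-\mu_e\ge0.$$
For every flow $f$, the difference $f-u$ is a circulation, so $\sum_e(\beta_e+\mu_e)(f_e-u_e)=0$. Consequently,
$$C(f)-C(u)=\sum_e\Bigl[\alpha_e\bigl(h(f_e)-h(u_e)\bigr)-\mu_e(f_e-u_e)\Bigr].$$
By (2), this is positive unless $f=u$. So $u$ is the unique optimal flow, and Theorem 4.1 provides a suboptimal equilibrium for every toll vector. ∎

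### 4.3 The Price of Anarchy under the Best Tolls

We now choose latencies for which every flow other than $u$ is far from optimal.

**Theorem 4.3.** *For every integer $d\ge1$, there is a game on $G^*$ with 100 players and strictly increasing monomial latencies of degree at most $3100d$ such that*
$$\mathrm{PoA}(\tau)\ge\frac{(26/25)^d}{654}\qquad\text{for all }\tau\in\mathbb R^E.$$
*Conversely, every game with 100 players and polynomial latencies of degree at most $D$ with nonnegative coefficients satisfies $\mathrm{PoA}(0)\le100^D$. Hence the worst case under the best tolls on $G^*$ is $2^{\Theta(D)}$.*

*Proof.* Set $\ell_e(k)=(k/u_e)^d$ on links and $\ell_e(k)=(k/u_e)^{3100d}$ on steep edges. Then $\Lambda\le6400\cdot100^d<2^{20d}$, so $2^{65}\Lambda<2^{85d}$.

On a steep edge, convexity and $u_e\le36$ show that both increments in (1) are at least
$$(37/36)^{3100d}-1\ \ge\ 2^{86d}-1\ \ge\ 2^{85d}.$$
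Here we used $(37/36)^{36}\ge2$ and $3100\ge36\cdot86$. Thus (1) holds.

The target loads sum to 146 in a half and to 302 in a lane. Since $\ell_e(u_e)=1$ on every edge,
$$C(u)=4\cdot302+100=1308.$$

Given $\tau$, let $f\ne u$ be the equilibrium flow from Theorem 4.1. Some edge has $f_e\ge u_e+1$, since otherwise $u-f$ would be a nonzero nonnegative circulation in an acyclic graph. This edge carries at least two players. Its latency is at least $(26/25)^d$ if it is a link, and at least $2^{86d}$ if it is steep. Hence $C(f)\ge2(26/25)^d$, which gives the lower bound.

For the upper bound, let $f$ be an untolled equilibrium flow and $o$ an optimal flow. No player gains by switching to her path in an optimal profile, and no edge ever carries more than 100 players. Summing over the players gives
$$C(f)\le\sum_eo_e\,\ell_e(100)\le100^D\sum_eo_e\,\ell_e(o_e)=100^D\,C(o).$$
Taking $d=\lfloor D/3100\rfloor$ in the lower bound gives the last statement. ∎

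## 5 Conclusions

Constant tolls can always make an optimum of a symmetric network congestion game an equilibrium, but they cannot always remove the suboptimal equilibria. This failure occurs already for affine latencies. For general latencies, the remaining inefficiency is not bounded by any function of the network and the number of players. The lower bounds carry over to mixed, correlated and coarse correlated equilibria, since these include the pure ones.

Three questions remain.

- **The affine gap.** Our affine example gives a ratio only marginally above 1. The exact worst case under the best tolls is at most 2 by [5], compared with $5/2$ without tolls [6, 7].
- **Many players.** With an unbounded number of players, the worst case for degree $D$ lies between our $2^{\Omega(D)}$ and the untolled bound $D^{O(D)}$ [2].
- **Other networks.** We have not characterized the networks on which optimal tolls always exist.

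## A Proof of Proposition 2.2

The surcharged game is a congestion game, so it has an equilibrium [13]. Let $z_1,\dots,z_k$ be a topological order of the nodes in the support of $u$, and choose $L>\sum_e\ell_e(n)$. Set $M_e=2^{k-i}L$ for support edges leaving $z_i$, and $M_e=2^kL$ for all other edges.

An $s$–$t$ path in the support always costs less than $L+\sum_{i=1}^k2^{k-i}L=2^kL$. Hence no equilibrium uses an edge outside the support.

Suppose that an equilibrium has flow $f\ne u$. Let $z_i$ be the first node with an outgoing edge on which $f$ and $u$ differ. The two flows agree on all edges entering $z_i$, so they have the same outflow there. Thus $z_i$ has outgoing edges $e,e'$ with $f_e>u_e$ and $f_{e'}<u_{e'}$.

A player on $e$ pays at least $2^{k-i}L$ from $z_i$ onwards. She can instead take $e'$, where she incurs no surcharge, and continue to $t$ inside the support. This costs her less than $L+\sum_{j>i}2^{k-j}L=2^{k-i}L$, a contradiction. ∎
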